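\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BK{\mathbb K}
\def\LG{\mathrm{LG}}
\def\tr{\mathrm{tr}}
\def\Spec{\mathrm{Spec}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\ve{\varepsilon}
\def\hate{\hat e}

\begin{document}

\title[]{The Links--Gould coefficients of alternating knots have infinitely many slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an alternating braid on an even number of strands, we show that the coefficients of the Links--Gould polynomial of the closure of a high power equidistribute in a triangle. As an application, we give a negative answer to a question of Garoufalidis--Li--Yu: the subdivisions of the Newton polygon induced by the logarithms of the coefficients have edges of infinitely many slopes. We also compute the two extreme diagonals of the polynomial of any alternating link, and prove that they are log-concave for special alternating links and alternating closed $3$-braids. The full log-concavity conjecture remains open.
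\end{abstract}
\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

Write the Links--Gould polynomial of an oriented link $L$ as
\[
   \LG(L;t_0,t_1)=\sum_{x=(i,j)\in\BZ^2}a_x\,t_0^it_1^j .
\]
It is symmetric in $t_0$ and $t_1$, and $\LG(L;t,t^{-1})$ is the square of the Conway-normalized Alexander polynomial $\Delta_L(t)$ \cite{Kohli}. Harper and Kohli \cite{HK} recently determined the signs of the $a_x$ for alternating links, as conjectured by Ishii \cite{Ishii}. What remains to be understood is the shape of the array $(|a_x|)$. Harper, Kohli, Song and Tahar \cite{HKST} conjectured that it is log-concave. This is a two-variable counterpart of Fox's trapezoidal conjecture \cite{Fox}, which is known for special alternating links \cite{HMV,GY} and is open in general.

Garoufalidis, Li and Yu \cite{GLY} strengthened the conjecture of \cite{HKST} and tested it on all $51{,}280{,}976$ alternating knots with at most $19$ crossings. They studied the subdivision $\Sigma(L)$ of the Newton polygon obtained by projecting the upper faces of the convex hull of the points $(x,\log|a_x|)$, $a_x\ne0$. For all but $544$ of these knots, the edges of $\Sigma(L)$ have slopes $0,\infty,\pm1$, the directions of the root system of type~B. For the exceptions, the only further slopes are $\pm2$ and $\pm\frac12$. They asked whether these eight slopes suffice for every alternating knot \cite[Section~2.1]{GLY}. A positive answer would confine the geometry behind the conjecture to a short list of directions. We show that no finite list suffices.

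Let $N$ be even. We call a braid word on $N$ strands \emph{alternating} if its letters are $\sigma_1,\sigma_2^{-1},\sigma_3,\dots,\sigma_{N-2}^{-1},\sigma_{N-1}$, each of them occurring at least once. The closure of any positive power of such a word has a connected alternating diagram.

\begin{theorem}\label{thm.slopes}
Let $N\ge4$ be even, let $\b$ be an alternating word on $N$ strands, and let $L_n$ be the closure of $\b^n$. For every $\ve>0$ and all sufficiently large $n$, the subdivision $\Sigma(L_n)$ has an edge whose slope is within $\ve$ of
\[
   -\frac{N-2}{N+2}.
\]
Consequently, the set of slopes which occur in $\Sigma(K)$ for alternating knots $K$ is infinite.
\end{theorem}

For instance, the weaving knots which close $(\sigma_1\sigma_2^{-1}\sigma_3)^n$, with $n$ odd and large, have slopes close to $-\frac13$. The new slopes come from a limit law. Let $\nu_n$ be the probability measure on $\BR^2$ which gives the point $x/n$ a mass proportional to $|a_x(L_n)|$.

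\begin{theorem}\label{thm.triangle}
Let $N$ be even and let $\b$ be an alternating word on $N$ strands. There are $p\in\BR^2$ and a real number $h\ne0$ such that $\nu_n$ converges weakly to the uniform probability measure on the triangle with vertices
\[
   p,\qquad p+\tfrac h2\,(N+2,\,2-N),\qquad p+\tfrac h2\,(2-N,\,N+2).
\]
\end{theorem}

In the positive direction, we establish log-concavity on part of the boundary of the Newton polygon. Number the regions of a diagram so that the number on the left of each edge exceeds the number on its right by one. The four regions at a crossing then carry numbers $m+1,m,m,m-1$, and we call $m$ the \emph{level} of the crossing.

\begin{theorem}\label{thm.diagonals}
Let $D$ be a connected reduced alternating diagram with $c_+$ positive and $c_-$ negative crossings. If all the positive crossings have the same level, then the sequence $(|a_{ij}|)_{i+j=c_+}$ is log-concave and has no internal zeros. If all the negative crossings have the same level, the same holds for $(|a_{ij}|)_{i+j=-c_-}$.
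\end{theorem}

The two lines $i+j=\pm c_\pm$ are the extreme diagonals of the support. Both hypotheses hold for special alternating diagrams and for alternating closed $3$-braids.

These results fall short of deciding the log-concavity conjecture. Theorem~\ref{thm.slopes} refutes the proposed refinement, but not the conjecture, and the limit in Theorem~\ref{thm.triangle} is itself log-concave. We prove nothing new about Fox's conjecture. Our arguments also give no explicit value of $n$ in Theorem~\ref{thm.slopes}.

The proof of the first two theorems expands $\LG(L_n)$ in characters of the braid group, as Jones did for the HOMFLY polynomial \cite{Jones}. We then isolate the eigenvalues of largest modulus, in the manner of Beraha, Kahane and Weiss \cite{BKW}. The weights of the characters have poles along the curves $t_0^{N-m}=t_1^m$, and for even $N$ all of these curves pass through $(-1,-1)$. Exactly three eigenvalues dominate near this point. Since $\LG$ has no poles, they must coincide in pairs along three of the curves, and this determines the triangle. The positivity theorem of \cite{HK} converts these facts about values into facts about coefficients.

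For $N=2$ the triangle is visible in the formula for torus links in \cite{HKST}. A one-variable trace of the case $N=4$ is the factor $1+t+\dots+t^{n-1}$ which Saurabh \cite{Saurabh} uses for four-strand Turk's head links. Theorem~\ref{thm.diagonals} combines the state sum of \cite{HK} with the method of Hafner, M\'esz\'aros and Vidinas \cite{HMV}. The extreme total degrees of $\LG$ were found by Chrisman, Harper, Kohli and Tahar \cite{CHKT}.

\subsection*{Conventions}
We follow \cite{HK} for the normalization of $\LG$, and $\sigma_i$ is a positive crossing. We put $t_0=-e^{\xi_0}$, $t_1=-e^{\xi_1}$ and $\xi=(\xi_0,\xi_1)$. If $L$ has a connected alternating diagram, then \cite[Theorem~1.1]{HK} says that $\LG(L)\ne0$ and that $(-1)^{i+j}a_{ij}$ has constant sign. Hence, for $\xi\in\BR^2$,
\begin{equation}\label{eq.Z}
   Z_L(\xi):=\sum_x|a_x|\,e^{\langle x,\xi\rangle}=\bigl|\LG(L;-e^{\xi_0},-e^{\xi_1})\bigr|>0 .
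\end{equation}
Throughout Sections~\ref{sec.char}--\ref{sec.limit}, $N$ is even.

\subsection*{Structure of the Paper}
Section~\ref{sec.char} recalls the character formula and identifies the spectra of its representations when $t_0t_1=1$. Section~\ref{sec.leading} finds the three leading eigenvalues of an alternating braid. Theorems~\ref{thm.triangle} and~\ref{thm.slopes} are proved in Section~\ref{sec.limit}. Section~\ref{sec.diagonals}, which is independent of the others, treats the extreme diagonals.

\section{The character formula}\label{sec.char}

\subsection{Modified dimensions}
Let $A=\BZ[t_0^{\pm1/2},t_1^{\pm1/2}]$ and let $\BK$ be its field of fractions. Put $q^{\a}=t_0^{-1/2}$, $q=t_0^{1/2}t_1^{1/2}$ and $[z]=(q^z-q^{-z})/(q-q^{-1})$. We write $V(k,a)$ for the typical $U_q\mathfrak{sl}(2|1)$-module of highest weight $(k,a)$, which has dimension $4(k+1)$. The invariant $\LG$ is defined by $V=V(0,\a)$. We use the following known description.

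\begin{theorem}[\cite{GP,GPT}; see also \cite{MW,GHKW}]\label{thm.char}
Over $\BK$ there is a decomposition
\[
   V^{\otimes N}\cong\bigoplus_{k,\ell\ge0,\ \ k+\ell\le N-1}M_{k,\ell}\otimes V(k,N\a+\ell).
\]
The braid group $B_N$ acts on $M_{k,\ell}$ by a representation $\pi_{k,\ell}$, in which the full twist $\Theta$ is a scalar. For every $\g\in B_N$,
\begin{equation}\label{eq.char}
   \LG(\widehat\g)=\sum_{k,\ell}w_{k,\ell}\,\tr\,\pi_{k,\ell}(\g),\qquad
   w_{k,\ell}=\frac{(-1)^k\,[k+1]\,[\a]\,[\a+1]}{[N\a+\ell]\,[N\a+k+\ell+1]} .
\end{equation}
\end{theorem}

Here $w_{k,\ell}$ is the ratio of the modified dimensions of $V(k,N\a+\ell)$ and $V$, and $(-1)^k$ is the parity of the highest weight vector. Comparing dimensions gives
\begin{equation}\label{eq.dim}
   \sum_{k,\ell}(k+1)\dim M_{k,\ell}=4^{N-1}.
\end{equation}
For $0\le m\le N$ define
\[
   v_m=(N-m,\,-m),\qquad D_m=1-t_0^{N-m}t_1^{-m}=1-e^{\langle v_m,\xi\rangle};
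\]
the last equality holds because $N$ is even. With $Q=t_0t_1$, the weights become
\begin{equation}\label{eq.w}
   w_{k,\ell}=(-1)^{k+1}\,\frac{t_0^N}{Q^{k+\ell+1}}\cdot\frac{(1-t_0)(1-t_1)(1+Q+\dots+Q^k)}{D_\ell\,D_{k+\ell+1}} .
\end{equation}
The lines $H_m=\{\xi:\langle v_m,\xi\rangle=0\}$ are distinct, and the numerator does not vanish at $\xi=0$. So near $\xi=0$ the function $w_{k,\ell}$ has simple poles along $H_\ell$ and $H_{k+\ell+1}$, and it has no other poles and no zeros.

\begin{example}[two strands]
For $N=2$, the generator acts on $M_{0,0},M_{1,0},M_{0,1}$ by $t_0,-1,t_1$. Formula \eqref{eq.char} for $\sigma_1^n$ reads
\[
  \frac{t_0^{n+1}(1-t_1)}{(1+t_0)(t_0-t_1)}-\frac{(-1)^n(1+t_0t_1)}{(1+t_0)(1+t_1)}+\frac{t_1^{n+1}(1-t_0)}{(1+t_1)(t_1-t_0)} .
\]
This equals $0$ for $n=0$ and $1$ for $n=1$, as it should.
\end{example}

\begin{lemma}\label{lem.integral}
For $\g\in B_N$, the characteristic polynomial of $\pi_{k,\ell}(\g)$ has coefficients in $A$, and its constant term is a unit.
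\end{lemma}
\begin{proof}
In a suitable basis, the $R$-matrix has entries in $A[Y]$, where $Y^2=(t_0-1)(1-t_1)$; see \cite[Section~2]{HKST}. So does its inverse, since $(R+1)(R-t_0)(R-t_1)=0$. Hence the eigenvalues of $\g$ on $V^{\otimes N}$ are integral over $A$. The coefficients in question are therefore integral over $A$, and they lie in $\BK$. As $A$ is integrally closed, they lie in $A$. The same applies to $\g^{-1}$, which gives the last claim.
\end{proof}

Fix the square roots $t_0^{1/2}=ie^{\xi_0/2}$ and $t_1^{1/2}=-ie^{\xi_1/2}$. By the lemma, the characteristic polynomial of $\pi_{k,\ell}(\g)$ has coefficients which are entire functions of $\xi\in\BC^2$. We denote its multiset of roots by $\Spec_{k,\ell}(\g;\xi)$. These roots are non-zero, and their $n$-th power sum is the value of $\tr\,\pi_{k,\ell}(\g^n)$ at $\xi$.

\subsection{The line \texorpdfstring{$t_0t_1=1$}{t0t1=1}}
Let $B(\g)$ be the reduced Burau matrix, of size $N-1$. We take $B(\sigma_i)$ and $B(\sigma_i^{-1})$ to agree with the identity outside row $i$. In that row, their entries in the columns $i-1,i,i+1$ are
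\begin{equation}\label{eq.rows}
   (t,\,-t,\,1)\qquad\text{and}\qquad(1,\,-t^{-1},\,t^{-1})
\end{equation}
respectively, where entries falling outside the matrix are omitted. If $e(\g)$ is the exponent sum, then the classical formulas (see \cite[Chapter~3]{KT}) give
\begin{equation}\label{eq.burau}
   B(\Theta)=t^N,\qquad
   \Delta_{\widehat\g}(t)^2=t^{N-1-e(\g)}\,\frac{(1-t)^2}{(1-t^N)^2}\,\det\bigl(1-B(\g)\bigr)^2 .
\end{equation}
The next lemma is a spectral form of the exterior algebra description in \cite{Kohli,HK}. It keeps track of the parity of $k$.

\begin{lemma}\label{lem.free}
Let $\g\in B_N$, $s\in\BR$ and $t=-e^s$. Let $\lambda_1,\dots,\lambda_{N-1}$ be the eigenvalues of $B(\g)$ at $t$, and put $\lambda_I=\prod_{i\in I}\lambda_i$. For $\delta\in\{0,1\}$, the following two multisets coincide:
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item the union of the $\Spec_{k,\ell}(\g;(s,-s))$ with $k\equiv\delta\pmod2$, each taken $k+1$ times;
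\item the numbers $t^{-e(\g)}\lambda_I\lambda_J$, for $I,J\subseteq\{1,\dots,N-1\}$ with $|I|+|J|\equiv\delta\pmod 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity we may assume $s\ne0$. At $\xi=(s,-s)$ we have $t_0=t$, $t_1=t^{-1}$ and
\[
   w_{k,\ell}=(-1)^k(k+1)\,t^{N-1}\frac{(1-t)^2}{(1-t^N)^2}.
\]
Let $\theta_{k,\ell}\ne0$ be the value at $\xi$ of the scalar $\pi_{k,\ell}(\Theta)$. Apply \eqref{eq.char}, \eqref{eq.burau} and the identity $\LG(t,t^{-1})=\Delta(t)^2$ to the braid $\g^n\Theta^r$. For all $n,r\ge1$ this gives
\[
  \sum_{k,\ell}(-1)^k(k+1)\sum_{\zeta\in\Spec_{k,\ell}}\zeta^n\,\theta_{k,\ell}^{\,r}
  =\sum_{I,J}(-1)^{|I|+|J|}\bigl(t^{-e(\g)}\lambda_I\lambda_J\bigr)^n\bigl(t^{N(|I|+|J|-N+1)}\bigr)^r .
\]
By \eqref{eq.dim}, each side is a signed sum of $4^{N-1}$ functions of the form $(n,r)\mapsto y^nz^r$ with $y,z\in\BC^\times$. Distinct functions of this form are linearly independent. No cancellation occurs on the right, because $|t|\ne1$, so that $z$ determines $|I|+|J|$ and hence the sign. As the two sides have the same number of terms, none occurs on the left either. So the terms of each sign agree.
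\end{proof}

\section{The leading eigenvalues of an alternating braid}\label{sec.leading}

In this section and the next one, $\b$ is an alternating word on $N$ strands and $L_n$ is the closure of $\b^n$.

\subsection{The Burau spectrum}

\begin{lemma}\label{lem.osc}
For $t=-e^s$ with $s$ real, $B(\b)$ has $N-1$ distinct positive eigenvalues. Exactly one of them, $\lambda_*(s)$, equals $1$ at $s=0$, and $\kappa:=\lambda_*'(0)\ne0$.
\end{lemma}
\begin{proof}
Conjugate by the diagonal matrix with entries $1,1,-1,-1,1,1,\dots$. By \eqref{eq.rows}, the letter $\sigma_i$ with $i$ odd then has row $(e^s,e^s,1)$, and the letter $\sigma_i^{-1}$ with $i$ even has row $(1,e^{-s},e^{-s})$. Each of these matrices is a product of a positive diagonal matrix and of elementary bidiagonal matrices with non-negative entries. So it is invertible and totally non-negative, and the same holds for $B(\b)$.

All the factors have positive diagonal, and every letter occurs in $\b$. Hence the entries of $B(\b)$ adjacent to the diagonal are positive. By the theorems of Gantmacher and Krein \cite[Chapter~II]{GK}, an invertible totally non-negative matrix with this property is oscillatory, and so has distinct positive eigenvalues.

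By \eqref{eq.Z}, $|\Delta_{L_1}(-1)|^2=Z_{L_1}(0)\ne0$. Since $N$ is even, \eqref{eq.burau} shows that $\det(1-B(\b))$ has a simple zero at $s=0$. The eigenvalues are simple, hence analytic in $s$, and the second statement follows.
\end{proof}

Let $I_0$ index the eigenvalues which exceed $1$ at $s=0$, and let $\Lambda$ be their product at $s=0$.

\subsection{Cancellation of the poles}

\begin{proposition}\label{prop.leading}
There are an integer $m$, a number $R<\Lambda^2$, a neighbourhood $U$ of $0$ in $\BC^2$ and non-vanishing holomorphic functions $\zeta_-,\zeta_0,\zeta_+$ on $U$ with the following properties.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item The functions $\zeta_-$, $\zeta_0$, $\zeta_+$ are simple eigenvalues of $\pi_{0,m-1}(\b)$, $\pi_{1,m-1}(\b)$, $\pi_{0,m}(\b)$ respectively. At $\xi=0$ all three equal $(-1)^{e(\b)}\Lambda^2$.
\item On $U$, they have modulus greater than $R$, and all the other eigenvalues of all the $\pi_{k,\ell}(\b)$ have modulus less than $R$.
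\item The gradients $p_\bullet=\nabla\log\zeta_\bullet(0)$ satisfy, with $h=\kappa/N$ or $h=-\kappa/N$,
\[
   p_--p_0=h\,v_{m-1},\qquad p_0-p_+=h\,v_{m+1},\qquad p_--p_+=2h\,v_m .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: three eigenvalues dominate.} Apply Lemma~\ref{lem.free} at $s=0$. By Lemma~\ref{lem.osc}, the product $\lambda_I\lambda_J$ is largest exactly when each of $I,J$ is $I_0$ or $I_0\cup\{*\}$. Two of these four pairs have $|I|+|J|$ even, and two have it odd. The eigenvalues of $\pi_{k,\ell}$ are counted $k+1$ times. Therefore $(-1)^{e(\b)}\Lambda^2$ occurs once in a single representation $\pi_{1,m-1}$, which defines $m$. It also occurs once in each of two representations $\pi_{0,a}$ and $\pi_{0,b}$, or twice in one of them if $a=b$. Every other eigenvalue has smaller modulus.

Choose $R<\Lambda^2$ above those smaller moduli. On a small neighbourhood $U$ of $0$, exactly three eigenvalues have modulus greater than $R$, and the rest have modulus less than $R$. Call these three \emph{leading}. We also take $U$ so small that the description of the zeros and poles of \eqref{eq.w} is valid on it.

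\smallskip\emph{Step 2: each pole is shared.} Let $\xi\in U\cap H_j$ with $\xi\ne0$. Multiply \eqref{eq.char} for $\b^n$ by $D_j$ and evaluate at $\xi$. The left-hand side vanishes because $\LG(L_n)$ is a Laurent polynomial. So for all $n\ge1$
\[
   \sum_{(k,\ell):\ j\in\{\ell,\,k+\ell+1\}}r_{k,\ell}\sum_{\zeta\in\Spec_{k,\ell}(\b;\xi)}\zeta^n=0,
\]
where all the coefficients $r_{k,\ell}=(D_jw_{k,\ell})(\xi)$ are non-zero. Distinct geometric sequences are linearly independent. Hence an eigenvalue of one representation in this sum is also an eigenvalue of another representation in the sum. If it is leading in the first, it is leading in the second.

The indices of the poles of the three leading representations are
\[
   \{m-1,\,m+1\},\qquad\{a,\,a+1\},\qquad\{b,\,b+1\}.
\]
Both $m-1$ and $m+1$ must occur in the last two sets, and neither set can contain both. So $a\ne b$, and we may assume $m-1\in\{a,a+1\}$ and $m+1\in\{b,b+1\}$. The other element of $\{a,a+1\}$ is $m-2$ or $m$. It does not belong to the first set, so it belongs to $\{b,b+1\}\subseteq\{m,m+1,m+2\}$. This forces $a=m-1$ and $b=m$.

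The leading eigenvalues are thus simple roots of their characteristic polynomials, so they are holomorphic on $U$. This proves (i) and (ii). The same argument shows that on $U$
\begin{equation}\label{eq.coincide}
   \zeta_-=\zeta_0\ \text{ on }H_{m-1},\qquad \zeta_0=\zeta_+\ \text{ on }H_{m+1}.
\end{equation}

\smallskip\emph{Step 3: the gradients.} By \eqref{eq.coincide}, $p_--p_0$ is a multiple of $v_{m-1}$ and $p_0-p_+$ is a multiple of $v_{m+1}$. On the line $\xi=(s,-s)$, Lemma~\ref{lem.free} shows that $\zeta_-/\zeta_0$ and $\zeta_+/\zeta_0$ are $\lambda_*(s)$ and $\lambda_*(s)^{-1}$, in some order. The order is constant for small $s$, by analyticity. Differentiating at $s=0$ gives
\[
   \langle p_--p_0,(1,-1)\rangle=\langle p_0-p_+,(1,-1)\rangle=\pm\kappa .
\]
Since $\langle v_j,(1,-1)\rangle=N$ for every $j$, the first two formulas of (iii) follow. The third is their sum, as $v_{m-1}+v_{m+1}=2v_m$.
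\end{proof}

The differences of the $p_\bullet$ are real. Let $\mathsf T\subset\BR^2$ be the triangle whose vertices are the real parts of $p_-,p_0,p_+$. It is non-degenerate, because $h\ne0$ and the vectors $v_{m-1},v_{m+1}$ are independent. For $\xi\in U$ outside the lines $H_j$, we have
\begin{equation}\label{eq.asymp}
   \LG(L_n)=w_{0,m-1}\,\zeta_-^n+w_{1,m-1}\,\zeta_0^n+w_{0,m}\,\zeta_+^n+O\Bigl(R^n\max_{k,\ell}|w_{k,\ell}|\Bigr),
\end{equation}
with an implied constant depending only on $N$.

\section{The limit law and the slopes}\label{sec.limit}

We write $Z_n=Z_{L_n}$, and we call $\eta\in\BR^2$ \emph{generic} if it lies on none of the lines $H_j$.

\subsection{Proof of Theorem~\ref{thm.triangle}}
Let $\eta$ be generic, and put $y_j=\langle v_j,\eta\rangle$ and $z_\bullet=\langle p_\bullet,\eta\rangle$. At $\xi=\eta/n$, formula \eqref{eq.w} and Proposition~\ref{prop.leading} give, as $n\to\infty$,
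\[
   w_{k,\ell}\sim(-1)^{k+1}\,\frac{4(k+1)\,n^2}{y_\ell\,y_{k+\ell+1}},\qquad
   \zeta_\bullet^n\sim(-1)^{ne(\b)}\Lambda^{2n}e^{z_\bullet}.
\]
By \eqref{eq.Z} and \eqref{eq.asymp},
\[
   \lim_{n\to\infty}\frac{Z_n(\eta/n)}{n^2\Lambda^{2n}}
   =4\,\Bigl|\frac{e^{z_-}}{y_{m-1}y_m}-\frac{2e^{z_0}}{y_{m-1}y_{m+1}}+\frac{e^{z_+}}{y_my_{m+1}}\Bigr| .
\]
By Proposition~\ref{prop.leading}(iii), the expression between the bars is $2h^2$ times
\[
   \frac{e^{z_-}}{(z_--z_0)(z_--z_+)}+\frac{e^{z_0}}{(z_0-z_-)(z_0-z_+)}+\frac{e^{z_+}}{(z_+-z_-)(z_+-z_0)} .
\]
This is a second divided difference of the exponential function. By the Hermite--Genocchi formula, it is half the average of $\exp(u_-z_-+u_0z_0+u_+z_+)$ over the simplex $u_\bullet\ge0$, $u_-+u_0+u_+=1$. The common imaginary part of the $z_\bullet$ disappears in the modulus. So, with $\nu$ the uniform probability measure on $\mathsf T$,
\begin{equation}\label{eq.laplace}
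   \lim_{n\to\infty}\frac{Z_n(\eta/n)}{n^2\Lambda^{2n}}=4h^2\int e^{\langle x,\eta\rangle}\,d\nu(x).
\end{equation}
The functions on the left are convex in $\eta$ and converge on a dense set. Hence \eqref{eq.laplace} holds for every $\eta\in\BR^2$, including $\eta=0$. Dividing by the case $\eta=0$, we see that the Laplace transform of $\nu_n$ converges everywhere to that of $\nu$. Therefore $\nu_n\to\nu$ weakly.

It remains to find $m$. Since $\LG$ is symmetric in $t_0,t_1$, the triangle $\mathsf T$ is invariant under the exchange of the two coordinates. This exchange maps $v_j$ to $-v_{N-j}$. The sides of $\mathsf T$ are parallel to $v_{m-1},v_m,v_{m+1}$, so
\begin{equation}\label{eq.m}
   m=N/2,\qquad v_{m-1}=\tfrac12(N+2,\,2-N),\qquad -v_{m+1}=\tfrac12(2-N,\,N+2).
\end{equation}
With $p=\operatorname{Re}p_0$, this is the triangle of the theorem.\qed

\begin{example}[four-strand weaving links]
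For $\b=\sigma_1\sigma_2^{-1}\sigma_3$, the eigenvalues of $B(\b)$ at $t=-e^s$ are $e^s$ and the roots of $\lambda^2-(e^s+2+e^{-s})\lambda+1$. So $\kappa=1$, $\Lambda=2+\sqrt3$ and $|h|=\frac14$. The triangle has area $\frac14$, and its sides have slopes $-\frac13$, $-1$ and $-3$. At $\eta=0$, formula \eqref{eq.laplace} says that $\det L_n\sim\frac n2(2+\sqrt3)^n$.
\end{example}

\subsection{Second derivatives of piecewise linear functions}
For a quadratic form $\mathsf b(u)=\sum_{i,j} b_{ij}u_iu_j$ on $\BR^2$, let $\partial_{\mathsf b}=\sum_{i,j} b_{ij}\partial_i\partial_j$. It acts on continuous functions in the sense of distributions.

\begin{lemma}\label{lem.hessian}
Let $X\subset\BR^2$ be finite, let $g\colon X\to\BR$, and put $\phi(\xi)=\max_{x\in X}\bigl(g(x)+\langle x,\xi\rangle\bigr)$. Let $\Sigma$ be the subdivision of the convex hull of $X$ induced by $g$. Then $\partial_{\mathsf b}\phi$ is a non-negative measure if and only if $\mathsf b(u)\ge0$ for every edge vector $u$ of $\Sigma$.
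\end{lemma}
\begin{proof}
The domains of linearity of $\phi$ correspond to the vertices of $\Sigma$, and the walls between them correspond to its edges. The wall dual to an edge with vector $u$ is perpendicular to $u$, and $\nabla\phi$ jumps by $u$ across it. By the divergence theorem on each domain, $\partial_{\mathsf b}\phi$ is the sum over the edges of $\mathsf b(u)/|u|$ times the length measure on the dual wall. Distinct walls meet only at endpoints.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.slopes}}
Let $v=v_{m-1}$. By \eqref{eq.m}, it has slope $-(N-2)/(N+2)$. Suppose that there is $\delta\in(0,\pi/2)$ such that, for infinitely many $n$, every edge of $\Sigma(L_n)$ makes an angle of at least $\delta$ with the line $\BR v$. We restrict to these $n$ and derive a contradiction. The quadratic form
\[
   \mathsf b(u)=\det(u,v)^2-\sin^2\!\delta\;|u|^2|v|^2
\]
is non-negative on all the edge vectors of these subdivisions, whereas $\mathsf b(v)<0$.

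\smallskip\emph{Step 1: a limit of piecewise linear functions.} Put
\[
   f_n(\xi)=\frac1n\max_{x:\,a_x(L_n)\ne0}\bigl(\log|a_x(L_n)|+\langle x,\xi\rangle\bigr).
\]
By Lemma~\ref{lem.hessian}, $\partial_{\mathsf b}f_n\ge0$. By the state sum \cite[Theorem~8.2]{HK}, the exponents of $\LG(L_n)$ are bounded in absolute value by the number of crossings, which is $O(n)$. So the convex functions $f_n$ have a common Lipschitz constant, and
\[
   f_n=\tfrac1n\log Z_n+O\bigl(\tfrac{\log n}n\bigr)
\]
uniformly on $\BR^2$. In particular $f_n(0)\to2\log\Lambda$, by \eqref{eq.laplace}. A subsequence therefore converges locally uniformly to a convex function $f$, which satisfies $f(0)=2\log\Lambda$ and $\partial_{\mathsf b}f\ge0$.

\smallskip\emph{Step 2: the derivative at the origin.} Let $\eta$ be generic. By Proposition~\ref{prop.leading}(iii), the three numbers $\operatorname{Re}\langle p_\bullet,\eta\rangle$ are distinct. So for all small $s>0$, one of the three leading eigenvalues has strictly the largest modulus at $s\eta$. Its weight there is finite and non-zero. Hence \eqref{eq.asymp} gives $f(s\eta)=\max_\bullet\log|\zeta_\bullet(s\eta)|$, and
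\[
   \lim_{s\to0^+}\frac{f(s\eta)-f(0)}s=\phi(\eta),\qquad\text{where }\ \phi(\eta)=\max_{x\in\mathsf T}\langle x,\eta\rangle .
\]
The difference quotients are convex in $\eta$, so this convergence holds locally uniformly on $\BR^2$. Each of them satisfies $\partial_{\mathsf b}\ge0$, and therefore $\partial_{\mathsf b}\phi\ge0$. Apply Lemma~\ref{lem.hessian} to the three vertices of $\mathsf T$, with $g=0$. As $hv$ is an edge vector of $\mathsf T$, we obtain $\mathsf b(v)\ge0$, a contradiction. This proves the first statement.

\smallskip\emph{Step 3: knots.} The permutation of $\b=\sigma_1\sigma_2^{-1}\cdots\sigma_{N-1}$ is an $N$-cycle. So $L_n$ is an alternating knot whenever $n$ is prime to $N$. The closure of the set of slopes of alternating knots thus contains $-(N-2)/(N+2)$ for every even $N\ge4$. These numbers are distinct, so the set is infinite.\qed

\section{The extreme diagonals}\label{sec.diagonals}

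Let $D$ be a connected reduced alternating diagram of $L$ with $c\ge1$ crossings. Let $\LG^+$ be the part of total degree $c_+$ of $\sum|a_{ij}|t_0^it_1^j$.

\subsection{Markings}
Draw each crossing with both strands pointing upwards, so that it has a bottom corner, a top corner and two side corners. Each corner is bounded by one half-edge of the under-strand and one of the over-strand. Fix an edge $\hate$ of $D$ which leaves a crossing as its over-strand.

A \emph{marking} is a choice of one corner at every crossing. Given a marking, follow the under half-edge of the marked corner at the crossing $j$. Let $f(j)=*$ if this edge is $\hate$, and otherwise let $f(j)$ be the crossing at its other end. Define $f'(j)$ in the same way with the over half-edge. The marking is \emph{admissible} if every crossing is sent to $*$ both by an iterate of $f$ and by an iterate of $f'$.

At a crossing of sign $\ve_j$, give the bottom corner the weight $t_0^{\ve_j}$, the top corner the weight $t_1^{\ve_j}$, and the side corners the weight $1$. An admissible marking is the same thing as a pair of an under-tree and an over-tree in \cite{HK}. So \cite[Theorem~8.2]{HK} reads
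\begin{equation}\label{eq.statesum}
   \sum_{i,j}|a_{ij}|\,t_0^it_1^j=\sum_{\text{admissible markings}}\ \prod(\text{weights of the marked corners}).
\end{equation}

Shade the two corners at each crossing which are swept out when the over-strand is turned counterclockwise. These are the top and bottom corners at a positive crossing, and the side corners at a negative one. Since $D$ is alternating, this is a checkerboard shading of the regions. Let $G$ be the plane graph whose vertices are the shaded regions and whose edges are the crossings. It has no loops and no bridges. Let $r$ be the shaded region adjacent to $\hate$.

\begin{proposition}\label{prop.top}
The support of $\LG(L)$ lies in $i+j\le c_+$, and
\[
   \LG^+=\sum_O t_0^{\,c_+-\mathrm{up}(O)}\,t_1^{\,\mathrm{up}(O)} .
\]
The sum runs over the acyclic orientations $O$ of $G$ whose only sink is $r$, and $\mathrm{up}(O)$ counts the positive crossings whose edge is directed towards the top corner.
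\end{proposition}
\begin{proof}
The total degree of a marking is $c_+$ minus the number of unshaded marked corners. So $\LG^+$ is the contribution of the markings which use only shaded corners. Such a marking is an orientation $O$ of $G$, each edge being directed towards its marked corner, and its weight is the stated monomial.

By the definition of the shading, $f(j)$ is the edge of $G$ which follows $j$ in one fixed direction of rotation around the head of $j$. Likewise $f'(j)$ is the next edge in the opposite direction. The value is $*$ exactly when this rotation passes through the angle of $G$ at $r$ which corresponds to $\hate$.

Suppose that $O$ is acyclic with unique sink $r$. At a vertex other than $r$, the rotation eventually meets an outgoing edge, and we move on to the head of that edge. By acyclicity we arrive at $r$. There all the edges are incoming, so the rotation reaches the angle $\hate$. Hence the marking is admissible.

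Conversely, suppose that the marking is admissible. There is no sink $v\ne r$, since $f$ would permute the edges at $v$. Suppose that $O$ has a simple directed cycle $C$, and let $\Omega$ be the closed disc bounded by $C$ which does not contain the angle $\hate$. At the vertices of $C$, one of the two directions of rotation leads from the incoming edge of $C$ to the outgoing one through $\Omega$. The corresponding map, $f$ or $f'$, sends the set of edges contained in $\Omega$ into itself. This contradicts admissibility. So $O$ is acyclic. It then has a sink, which must be $r$.
\end{proof}

\begin{example}
For the closure of $(\sigma_1\sigma_2^{-1})^n$ with $n\ge2$, the graph $G$ is a wheel whose rim consists of the positive crossings. Taking $r$ to be the hub gives $\LG^+=(t_0+t_1)^n-t_0^n-t_1^n$. For the figure-eight knot this is $2t_0t_1$.
\end{example}

\begin{remark}
By \cite{GZ}, the sum of the coefficients of $\LG^+$ is the value $T_G(1,0)$ of the Tutte polynomial. In particular $\LG^+\ne0$. This parallels Thistlethwaite's description of the extreme terms of the Kauffman polynomial \cite{Thistlethwaite}.
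\end{remark}

\subsection{An M-convex set}
Let $F$ be the set of faces of $G$. For an orientation $O$ and $a\in F$, let $n_a(O)$ be the number of edges which have $a$ on their left. The following lemma is standard, and we include a proof for completeness.

\begin{lemma}\label{lem.mconvex}
The map $O\mapsto n(O)$ is injective on the acyclic orientations with unique sink $r$, and its image is an M-convex subset of $\BZ_{\ge0}^F$.
\end{lemma}
\begin{proof}
Direct each edge of the dual graph $G^*$ towards the face on the left of the corresponding edge of $G$. Then $n(O)$ is the indegree vector of $G^*$, and $O$ is acyclic if and only if $G^*$ is strongly connected. For $X\subseteq F$, let $e(X)$ be the number of edges of $G^*$ with both ends in $X$. The number of edges entering $X$ is $\sum_{a\in X}n_a-e(X)$. Together with Hakimi's theorem \cite{Hakimi}, this shows that $O$ is acyclic exactly when $n(O)$ lies in
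\[
   J=\Bigl\{y\in\BZ^F:\ \sum_{a\in F}y_a=c,\quad\sum_{a\in X}y_a\ge e(X)+1\ \text{ for }\emptyset\ne X\subsetneq F\Bigr\},
\]
and that every point of $J$ arises in this way. The function $e(X)+1$ is crossing supermodular. So $J$, which is non-empty, is the set of lattice points of an integral base polyhedron \cite[Section~2.3]{Fujishige}; that is, $J$ is M-convex.

It remains to show that each point of $J$ comes from exactly one orientation in which every vertex has a directed path to $r$. If the set $W$ of vertices with no such path is non-empty, then all the edges between $W$ and its complement point into $W$. Reversing them preserves $n(O)$ and makes $W$ smaller. This proves existence.

For uniqueness, suppose that $O$ and $O'$ both have this property and that $n(O)=n(O')$. Consider the $1$-cochain equal to $1$ on the edges where $O$ and $O'$ differ, directed as in $O$, and equal to $0$ elsewhere. It sums to zero around every face, so it is the coboundary of a function $\psi$ on the vertices. This function is non-decreasing along $O$ and non-increasing along $O'$. Following directed paths to $r$ gives $\psi\le\psi(r)$ and $\psi\ge\psi(r)$. So $\psi$ is constant and $O=O'$.
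\end{proof}

\subsection{Proof of Theorem~\ref{thm.diagonals}}
We use the following fact, as in \cite{HMV}. If $J\subset\BZ_{\ge0}^F$ is a finite M-convex set and $F_+\subseteq F$, then the numbers
\begin{equation}\label{eq.slices}
   \#\Bigl\{y\in J:\ \sum_{a\in F_+}y_a=k\Bigr\},\qquad k\in\BZ,
\end{equation}
form a log-concave sequence without internal zeros. Indeed, $\sum_{y\in J}w^y$ is denormalized Lorentzian by \cite[Theorem~3.10]{BH}. This property is preserved when variables are identified \cite[Lemma~4.8]{BLP}, and in two variables it is the stated property of the coefficients.

Suppose that all the positive crossings have level $m$, and let $F_+$ be the set of faces of $G$ whose number exceeds $m$. At a negative crossing, the two faces of $G$ are the top and bottom regions, which have the same number. At a positive crossing, they are the left region, with number $m+1$, and the right region, with number $m-1$. Hence
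\[
   \sum_{a\in F_+}n_a(O)=e(F_+)+\mathrm{up}(O).
\]
By Proposition~\ref{prop.top} and Lemma~\ref{lem.mconvex}, the coefficients of $\LG^+$ are the numbers \eqref{eq.slices}, up to a shift of $k$. This proves the first statement.

Changing all the crossings preserves their levels, reverses their signs, and replaces $t_0,t_1$ by their inverses. So the second statement is the first one for the mirror image.\qed

\begin{remark}
When the positive crossings occupy several levels, $\mathrm{up}(O)$ is still an affine function of $n(O)$, but it is in general no longer a partial sum of the coordinates. The argument above then does not apply, and we do not know whether $\LG^+$ is log-concave.
\end{remark}

\end{document}
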